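\documentclass[aps,prl,onecolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle_\omega}
\newcommand{\Cov}{\mathrm{Cov}_\omega}
\newcommand{\Var}{\mathrm{Var}_\omega}

\begin{document}

\title{Symmetry breaking in chaotic scattering with an arbitrary number of independent channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the distribution $P(\omega)$ of the share $\omega=\tau_1/(\tau_1+\ldots+\tau_N)$ of one channel in the Wigner delay time, for every $N\ge3$. The partial delay times are independent and have a tail $\tau^{-1-\mu}$, cut off exponentially at $\tau\sim b$. For $\mu\ge1$ we prove that $P(\omega)$ has exactly one maximum, which lies below the mean $1/N$, whatever the cutoff. For $\mu<1$ we prove that a peak at $\omega>1/2$ is present if and only if $b$ exceeds a critical value $b_c$, and that $b_c\sim C_\mu N^{1/\mu}$ with an explicit $C_\mu$. For $\mu\le1/2$ this is precisely the point at which unimodality is lost. For $\mu$ slightly below $1$ we find a regime with at least three peaks, where a $U$ shape had been reported.
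\end{abstract}

\maketitle

A wave sent into a chaotic cavity or a disordered sample comes out after a time that varies erratically from sample to sample. Time-dependent scattering therefore calls for a statistical description \cite{fs,reviews}. Its basic quantity is the Wigner delay time (WDT). With $N$ open channels, the WDT is the sum of the partial delay times $\tau_k$, the energy derivatives of the eigenphases of the scattering matrix \cite{sfs}.

In many systems a partial delay time has a power-law tail, which the finite size of the sample eventually cuts off. A common model of this behavior is
\begin{equation}\label{Psi}
\Psi(\tau)\propto\tau^{-1-\mu}\exp\left(-\frac a\tau-\frac\tau b\right).
\end{equation}
Localized wires have $\mu=1$ \cite{tc}, weakly open chaotic systems have a wide range of times with $\mu=1/2$ \cite{fs}, and ballistic cavities have $\mu>1$ \cite{sfs}. We set $a=1$ and allow $0<b\le\infty$, where $b=\infty$ means no cutoff.

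Mej\'{\i}a-Monasterio, Oshanin and Schehr \cite{mos} took independent $\tau_k$ with the law (\ref{Psi}) and studied the density $P(\omega)$ of
\begin{equation}
\omega=\frac{\tau_1}{\tau_1+\ldots+\tau_N}.
\end{equation}
From explicit formulas for $N=2$ and $N=3$ they found that the mean $1/N$ can be far from typical. They also found that for $\mu<1$ a second peak appears when the cutoff is large. Their companion paper \cite{jstat} gives an integral representation for any $N$, closed forms for special half-integer $\mu$, and large-$N$ asymptotics. Two variables with other cutoffs are treated in Ref.~\cite{ohs}, and the solvable case $\mu=1/2$ is also known in statistics \cite{lmp}. To our knowledge, the shape of $P(\omega)$ has not been established for general $N$, $\mu$ and $b$.

In this paper we prove the following statements for every $N\ge3$.
\begin{enumerate}
\item[(i)] For all $\mu$ and $b$, $P'(\omega)<0$ on $[1/N,1/2]$.
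\item[(ii)] For $\mu\ge1$ and all $b$, $P'$ has exactly one zero in $(0,1)$. It is a maximum of $P$ and lies below $1/N$.
\item[(iii)] For $\mu<1$ there is a critical cutoff $0<b_c(N,\mu)<\infty$. If $b\le b_c$, $P$ decreases on $[1/N,1)$. If $b_c<b<\infty$, $P$ has a local maximum in $(1/2,1)$. As $N\to\infty$, $b_c/N^{1/\mu}$ tends to the constant $C_\mu$ of Eq.~(\ref{Cmu}).
\item[(iv)] For $\mu\le1/2$ and $b<\infty$, $P'$ has exactly one zero in $(0,1/2]$, a maximum. Hence $P$ is unimodal if and only if $b\le b_c$. For $\mu\le1/2$ and $b=\infty$, $P$ is $U$-shaped, with its only minimum above $1/2$.
\item[(v)] There is a $\mu_*<1$, independent of $N$, such that the following holds for $\mu_*<\mu<1$. For $b=\infty$, $P$ diverges at both edges and also has a local maximum in $(0,1/N)$. For all sufficiently large finite $b$, it has at least three local maxima.
\end{enumerate}
Statement (v) is new even for $N=3$. It corrects the claim of Ref.~\cite{mos} that the three-channel distribution without cutoff is $U$-shaped for all $0<\mu<1$.

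We begin with identities valid for all parameters. Put
\[
n=N-1,\qquad\eta=1-\omega,\qquad r=\eta/\omega,\qquad s=\tau_2+\ldots+\tau_N=r\tau_1 .
\]
Let $f(s)$ be the density of $s$ for $b=\infty$. For finite $b$ this density is proportional to $f(s)e^{-s/b}$. The change of variables $(\tau_1,s)\to(\omega,s)$ gives
\begin{equation}\label{P}
P(\omega)\propto\omega^{-2}r^{\mu-1}\int_0^\infty ds\,s^{-\mu}f(s)\exp\left(-\frac rs-\frac s{b\eta}\right).
\end{equation}
The normalized integrand is the law of $s$ at given $\omega$. We mark averages over it by a subscript $\omega$, and define
\[
A=\av{r/s},\qquad B=\frac{\av s}{b\eta},\qquad U(s)=1+\mu+\frac{sf'(s)}{f(s)},\qquad V_j(s)=U(s)-\frac js ,
\]
with $B=0$ for $b=\infty$. Differentiating Eq.~(\ref{P}), we get
\begin{equation}\label{D1}
\Delta\equiv\omega\eta\,\frac{P'(\omega)}{P(\omega)}=A-\omega B+2\omega-1-\mu .
\end{equation}

Writing $\tau_k=sx_k$ for $k\ge2$, we have $f(s)\propto s^{-1-n\mu}\int dx\,e^{-H/s}\prod_kx_k^{-1-\mu}$. The integral runs over the simplex $\sum_k x_k=1$, on which $H=\sum_k1/x_k\ge n^2$. Therefore
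\begin{equation}\label{Ulow}
U(s)>n^2/s-(n-1)\mu .
\end{equation}
The same formula gives $|sf'(s)|\le\mathrm{const}\,[f(s)+f(2s)]$ and shows that $f$ vanishes exponentially as $s\to0$. Also $f(s)=O(s^{-1-\mu})$, because one of the $n$ summands is at least $s/n$. These bounds justify the differentiations and integrations by parts below.

Integration by parts in Eq.~(\ref{P}) yields
\begin{equation}\label{parts}
\av U+A=2\mu+B .
\end{equation}
Since $\av U+A=\av{V_1}+A/\eta$, we can eliminate $A$ from Eq.~(\ref{D1}):
\begin{equation}\label{D2}
\Delta=(1-2\omega)(B+\mu-1)-\eta\av{V_1}.
\end{equation}
Equations (\ref{Ulow}) and (\ref{parts}) also give
\begin{equation}\label{Abound}
A<\frac r{n^2+r}\,(N\mu+B).
\end{equation}
For $\omega\ge1/N$ we have $r\le n$, so $r/(n^2+r)\le1/N\le\omega$. Then $A-\omega B<\mu$ and $\Delta<2\omega-1$, which proves (i).

For $\omega\ge1/2$ we have $r\le1$, so $(n+r)/(n^2+r)\le N/(n^2+1)<2/N$. Hence
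\begin{equation}\label{Vpos}
\av{V_1}>\av{V_n}>2\mu+B-\frac{n+r}{n^2+r}(N\mu+B)>0\qquad(\omega\ge1/2).
\end{equation}

The remaining statements rest on two properties of $f$, which we prove at the end of the paper.
\begin{enumerate}
\item[(M1)] For all $\mu>0$, $\max(V_n(s),0)$ is nonincreasing in $s$. If $\mu\le1/2$, then $V_n>0$ everywhere.
\item[(M2)] For $\mu\ge1$, $\max(V_1(s),0)$ is nonincreasing in $s$. If $\mu=1$, then $V_1<0$ somewhere.
\end{enumerate}
We also use the usual single-crossing argument \cite{karlin}. Suppose that $Q(s)$ has zero mean, is negative on $(0,s_1)$ and is nonnegative on $(s_1,\infty)$. Then $\av{Qk}=\av{Q\,[k-k(s_1)]}<0$ for every strictly decreasing function $k(s)$.

Lastly, $\langle1/\omega\rangle=1+n\langle\tau\rangle\langle1/\tau\rangle$ is finite if $\mu>1$ or $b<\infty$. A density that is nonincreasing near $0$ has $\langle1/\omega\rangle=\infty$. Thus
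\begin{equation}\label{rise}
\Delta>0\ \text{at points arbitrarily close to }\omega=0,\qquad\text{if }\mu>1\text{ or }b<\infty .
\end{equation}

For $\mu\ge1$, statement (i) and Eqs.~(\ref{D2}) and (\ref{Vpos}) show that $\Delta<0$ on all of $[1/N,1)$. For $\omega<1/2$ we write $\Delta=\eta\av Q$, where
\[
Q=G-V_1,\qquad G(s,\omega)=\frac{1-2\omega}{\eta}\,(\mu-1)+\frac{1-2\omega}{\eta^2}\,\frac sb .
\]
The function $G$ is nonnegative, nondecreasing in $s$ and nonincreasing in $\omega$. By (M2) and Eq.~(\ref{Ulow}), the set where $Q<0$ is an interval starting at $s=0$. At a zero of $\Delta$ we therefore have
\[
\frac{d}{d\omega}\av Q=\av{\partial_\omega G}+\Big\langle Q\Big(\frac1{\omega^2s}-\frac s{b\eta^2}\Big)\Big\rangle_\omega<0 .
\]
Every zero of $\Delta$ is crossed downward, so there is at most one.

By Eq.~(\ref{rise}) a zero exists, except possibly when $\mu=1$ and $b=\infty$. In that case $Q=-V_1$. By (M2), $Q$ is nonnegative beyond some $s_0$ and positive just to the right of $s_0$. As $r\to\infty$, the factor $e^{-r/s}$ makes the contribution of $s<s_0$ exponentially smaller than that of $s>s_0$. So $\Delta>0$ for small $\omega$ here too, and (ii) is proved.

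For $\mu<1$ we first show that, at each $\omega\ge1/2$, $\Delta$ increases strictly with $b$. Put $\epsilon=1/(b\eta)$. Equation (\ref{D1}) gives
\[
\partial_\epsilon\Delta=-\omega\av s-\Cov(s,\,r/s-\omega\epsilon s).
\]
Integrating by parts with an extra factor $s$, and using Eq.~(\ref{parts}), we find $\av s=-\Cov(s,\,U+r/s-\epsilon s)$. Since $r-r/\omega=-r^2$, it follows that
\begin{equation}\label{mono}
\partial_\epsilon\Delta=\omega\,\Cov(s,V_n)+\omega\,(n-r^2)\,\Cov(s,1/s).
\end{equation}
The second term is negative because $r\le1$. The mean of $V_n$ is positive by Eq.~(\ref{Vpos}). By (M1), $V_n$ thus crosses its mean once, from above, and the first term is negative as well.

Next, Eqs.~(\ref{D2}) and (\ref{Vpos}) give $\Delta<0$ whenever $\omega\ge1/2$ and $B\ge1-\mu$. The inequality $\av s\av{1/s}\ge1$ and Eq.~(\ref{Abound}) give
\[
B\,(N\mu+B)>n^2/(b\eta).
\]
So $\Delta<0$ near $\omega=1$ for every finite $b$, and on all of $[1/2,1)$ for small $b$. For $b=\infty$, on the other hand, Eqs.~(\ref{D1}) and (\ref{Abound}) give $\Delta\to1-\mu>0$ as $\omega\to1$. At fixed $\omega$, $\Delta$ is continuous in $b$ up to $b=\infty$, by dominated convergence. Hence the values of $b$ for which $\Delta\le0$ throughout $[1/2,1)$ form an interval $(0,b_c]$ with $0<b_c<\infty$. For finite $b>b_c$, $\Delta$ is positive somewhere in $(1/2,1)$ and negative near $1$, so $P$ has a local maximum there.

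To find $b_c$ at large $N$, put $b=\hat b\,n^{1/\mu}$, $\hat s=s/n^{1/\mu}$ and $\lambda=1/(\hat b\eta)$. Under the density $f$, $\hat s$ converges in law to the one-sided stable variable $Z$ with
\[
\langle e^{-\lambda Z}\rangle=\exp\left[-\frac{\Gamma(1-\mu)}{\Gamma(1+\mu)}\lambda^\mu\right].
\]
For some $c_0>0$ and all $y>0$, one summand obeys $\mathrm{Prob}(\tau\le y)\le\exp(-c_0y^{-\mu})$. Since $s$ exceeds each of its summands, $\hat s$ obeys the same bound. Its negative moments are therefore bounded uniformly in $n$. It follows that $A\to0$ and
\begin{equation}\label{Dinf}
\Delta\to\Delta_\infty=1-\mu-2\eta-(1-\eta)\mathcal B(\lambda),\qquad
\mathcal B(\lambda)=\lambda\,\frac{\langle Z^{1-\mu}e^{-\lambda Z}\rangle}{\langle Z^{-\mu}e^{-\lambda Z}\rangle},
\end{equation}
uniformly for $0<\eta\le1/2$ and $\lambda$ in compact subsets of $(0,\infty)$.

We have $\mathcal B(0+)=0$, and $\mathcal B$ is nondecreasing by Eq.~(\ref{mono}). It is unbounded, because $\langle Z^{-\mu}e^{-\lambda Z}\rangle$ decays faster than any power of $\lambda$. For $0<\eta\le1/2$, the condition $\Delta_\infty\ge0$ is equivalent to $\mathcal B<1-\mu$ and $\eta\le(1-\mu-\mathcal B)/(2-\mathcal B)$. We therefore define
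\begin{equation}\label{Cmu}
C_\mu=\inf_{\lambda:\ \mathcal B(\lambda)<1-\mu}\ \frac{2-\mathcal B(\lambda)}{\lambda\,[1-\mu-\mathcal B(\lambda)]}\in(0,\infty).
\end{equation}
If $\hat b>C_\mu$, then $\Delta_\infty>0$ at some point of the curve $\lambda\eta=1/\hat b$, and so $b>b_c$ for large $n$.

If $\hat b<C_\mu$, then $\Delta_\infty<0$ along the whole curve. Choose $\lambda_1>2/\hat b$ with $\mathcal B(\lambda_1)>2$. On the compact part $2/\hat b\le\lambda\le\lambda_1$, uniform convergence gives $\Delta<0$ for large $n$. For $\lambda>\lambda_1$, Eq.~(\ref{mono}) bounds $\Delta$ by its value at $(\eta,\lambda_1)$, whose limit is below $-\mu$. So $b\le b_c$ for large $n$, which completes (iii). For example, at $\mu=1/2$ one has $\mathcal B=\sqrt\lambda\,K_0(2\sqrt\lambda)/K_1(2\sqrt\lambda)$, and $b_c$ grows as $N^2$.

For $\mu\le1/2$ we can also count the extrema below $1/2$. Put $\xi=r/s-s/(rb)$ and $\zeta=r/s+s/(rb)$. Then $A-\omega B=\av\xi$, and Eq.~(\ref{D1}) gives
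\begin{equation}\label{Dr}
r\,\partial_r\Delta=\av\zeta-\Var\,\xi-2\omega\eta .
\end{equation}
By (M1), $V_1>V_n>0$ and $-sU'(s)\ge n/s$.

Let $b<\infty$. The conditional density of $\ln s$ has the form $e^{-\mathcal V}$, with
\[
\mathcal V''=\zeta+\tilde\zeta,\qquad\tilde\zeta=-sU'+s/b\ge n/s+s/b .
\]
The Brascamp--Lieb inequality \cite{bl} states that the variance of a function $g$ is at most $\langle g'^2/\mathcal V''\rangle$. Since $d\xi/d\ln s=-\zeta$, it yields
\[
\av\zeta-\Var\,\xi\ge\Big\langle\frac{\zeta\tilde\zeta}{\zeta+\tilde\zeta}\Big\rangle_\omega\ge\frac n{n+r}A+\omega\eta B\ge\omega\eta\,(2A+B).
\]
The second step uses that $\zeta\tilde\zeta/(\zeta+\tilde\zeta)$ is increasing and superadditive in $(\zeta,\tilde\zeta)$. The third uses $n/(n+r)\ge2\omega/(1+\omega)\ge2\omega\eta$.

At a zero of $\Delta$ with $\omega<1/2$, Eq.~(\ref{D2}) gives $B>1-\mu$, and Eq.~(\ref{D1}) gives $A=1+\mu-2\omega+\omega B$. Thus
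\[
2A+B-2>(1+\mu)(1-2\omega)>0 .
\]
By Eq.~(\ref{Dr}), every such zero is crossed downward as $\omega$ increases. With (i) and Eq.~(\ref{rise}), there is exactly one.

For $b=\infty$, Eq.~(\ref{D2}) gives $\Delta<0$ on $(0,1/2]$. On $[1/2,1)$, Eq.~(\ref{Abound}) gives $A<3r/8<2\omega\eta$. By Eq.~(\ref{Dr}), $\Delta$ then increases strictly with $\omega$ up to its limit $1-\mu$, and so vanishes exactly once. This proves (iv).

For $\mu$ close to $1$ the picture is different. Let $b=\infty$ and $\mu<1$. Equation (\ref{P}) shows that $P$ diverges as $\eta^{\mu-1}$ when $\omega\to1$. Fatou's lemma gives $\liminf_{s\to\infty}f(s)/\Psi(s)\ge1$, so $P\ge\mathrm{const}\,\omega^{\mu-1}$ also diverges as $\omega\to0$. In view of (i), an interior maximum exists as soon as $\Delta>0$ somewhere in $(0,1/N)$.

Suppose that there is no $\mu_*$ above which this holds for all $N$. Then there are sequences $\mu_k\uparrow1$ and $N_k\ge3$ for which $P$ is nonincreasing on $(0,1/2]$. At fixed $N$ and $\omega$, $\Delta$ is continuous in $\mu$, and we showed that $\Delta>0$ for $\mu=1$ and small $\omega$. Hence $N_k\to\infty$.

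We now use the Laplace transform $\Phi$ of $\Psi$ at $b=\infty$ and its logarithmic derivative,
\begin{equation}
\Phi(\lambda)=\frac{2\lambda^{\mu/2}}{\Gamma(\mu)}K_\mu(2\sqrt\lambda),\qquad
\psi(\lambda)=-\frac{\lambda\Phi'}{\Phi}=\sqrt\lambda\,\frac{K_{\mu-1}(2\sqrt\lambda)}{K_\mu(2\sqrt\lambda)} .
\end{equation}
Bessel's equation gives
\begin{equation}\label{ric}
\lambda\Phi''+(1-\mu)\Phi'=\Phi,\qquad\lambda\psi'=\psi^2+\mu\psi-\lambda .
\end{equation}
Define $\lambda_k$ by $\Phi^n(\lambda_k)=1/e$, so that $\lambda_k\to0$. For $1/2\le\mu\le1$ we have $\psi\le\sqrt\lambda$ and $\lambda/\psi\le\sqrt\lambda\,K_1(2\sqrt\lambda)/K_0(2\sqrt\lambda)$, and both bounds vanish as $\lambda\to0$. Thus, for each $y>0$,
\[
\lambda\psi'/\psi=\mu_k+\psi-\lambda/\psi\to1\qquad\text{uniformly on }(0,y\lambda_k].
\]
Since $-\ln\Phi(y\lambda_k)=\int_0^{\lambda_k}\psi(y\lambda)\,d\lambda/\lambda$, we obtain $\Phi^n(y\lambda_k)\to e^{-y}$. This means that $\lambda_ks\to1$ in probability.

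Consequently $\omega/\lambda_k$ converges in law to a variable with density $\tau^{-2}e^{-1/\tau}$, which increases for $\tau<1/2$. But the distribution function of $\omega/\lambda_k$ is concave on $(0,1/(2\lambda_k))$, so its limit must be concave. This contradiction proves that $\mu_*$ exists.

For $\mu_*<\mu<1$ and $b=\infty$ there are thus points $\omega_0<\omega_1<1/N$ with $\Delta(\omega_0)<0<\Delta(\omega_1)$. These inequalities persist for large finite $b$. Equation (\ref{rise}) then gives a maximum below $\omega_0$, statement (i) gives one in $(\omega_1,1/N)$, and statement (iii) gives one above $1/2$. This proves (v).

In summary, for $\mu\ge1$ no number of channels and no cutoff can split the peak of $P(\omega)$, and the most probable share is always smaller than the mean. For $\mu<1$, a peak in which one channel carries most of the WDT appears at a single critical cutoff of order $N^{1/\mu}$. Adding channels therefore postpones this transition but never removes it. Just below $\mu=1$, the peak inherited from $\mu\ge1$ coexists with those at the two edges.

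Some questions remain open. We have not shown that the maximum above $1/2$ is unique for finite $b>b_c$. For $1/2<\mu<1$ we have no upper bound on the number of maxima below $1/N$, and our $\mu_*$ is not explicit. Log-normal cutoffs and correlated channels are not covered.

Finally, we prove (M1) and (M2). The analogous threshold $1/2$ is known for one-sided stable laws, whose logarithm has a log-concave density exactly when the index is at most $1/2$ \cite{simon1}. We factor a Laplace transform into a log-concave part and a completely monotone part, following Simon \cite{simon2} and Kwa\'snicki \cite{kw}. The new point is that the level-crossing condition of Ref.~\cite{kw} holds for the signed function that arises here.

Take $j=n$ with $\mu>0$, or $j=1$ with $\mu\ge1$. For $c\ge0$ put
\[
w(s)=s\,[V_j(s)-(n-1)c]\,f(s).
\]
With $F=\Phi^n$, its Laplace transform is $\hat w=\lambda F''+[1-\mu+(n-1)c]F'-jF$. By Eq.~(\ref{ric}),
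\begin{equation}\label{what}
\hat w=n(n-1)\,Fh,\qquad h=\nu+\frac{\psi(\psi-c)}\lambda,\qquad
\nu=\begin{cases}0,&j=n,\\ 1/n,&j=1.\end{cases}
\end{equation}
The monotonicity in (M1) and (M2) follows if, for every $c>0$, the set where $w>0$ is an interval starting at $s=0$.

We need some facts about $\psi$ in the plane cut along $(-\infty,0]$. Let $M_\mu^2=J_\mu^2+Y_\mu^2$. Grosswald's formula \cite{gross} reads
\begin{equation}\label{gr}
\psi(\lambda)=\frac\lambda\pi\int_0^\infty\frac{v(t)\,dt}{t(\lambda+t)},\qquad v(t)=\frac1{\pi M_\mu^2(2\sqrt t)} .
\end{equation}
Thus $\psi$ and $-\psi/\lambda$ are Pick functions, that is, they map the upper half-plane into itself. On the upper bank $\lambda=-t+i0$ of the cut we write
\[
\Phi=-\frac{\pi t^{\mu/2}}{\Gamma(\mu)}\,(Y_\mu+iJ_\mu)(2\sqrt t)=|\Phi|e^{-i\vartheta},\qquad\psi=-u+iv .
\]
A dot will denote $t\,d/dt$. Then
\begin{equation}\label{flow}
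\dot\Phi=-\psi\Phi,\qquad\dot\psi=\psi^2+\mu\psi+t,\qquad\dot\vartheta=v>0,\qquad|\psi|^2=t\,\frac{M^2_{\mu-1}}{M^2_\mu},
\end{equation}
with $\vartheta(0)=0$. As $t\to\infty$, the standard expansion of $K_\mu$ gives $\vartheta\sim2\sqrt t$ and $u\to(2\mu-1)/4$.

Nicholson's formula \cite{watson},
\[
M_\mu^2(x)=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh y)\cosh(2\mu y)\,dy,
\]
shows that $|\psi|^2<t$ for $\mu>1/2$. At a zero of $u$, Eq.~(\ref{flow}) gives $\dot u=|\psi|^2-t$. So for $\mu>1/2$, $u$ can cross zero only downward. As its limit is positive, $u>0$ for all $t$. In the same way $u<0$ for $\mu<1/2$, while $\psi=\sqrt\lambda$ for $\mu=1/2$.

The function $\arg(\psi^2/\lambda)$ is bounded and harmonic in the upper half-plane. It vanishes on the positive axis, and on the cut it equals $2\arg\psi-\pi$, which has the sign of $u$. For $\mu>1/2$, $\psi^2/\lambda$ is therefore a Pick function. For $\mu\le1/2$ it is a Stieltjes function, that is, a function of the form
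\begin{equation}\label{st}
\sigma_0+\int_{[0,\infty)}\frac{\sigma(dt)}{\lambda+t},\qquad\sigma_0\ge0,\quad\sigma\ge0 ,
\end{equation}
and here $\sigma_0=\lim_{\lambda\to\infty}\psi^2/\lambda=1$.

The sign statements now follow from Eq.~(\ref{what}) at $c=0$. For $\mu\le1/2$ and $j=n$, Eq.~(\ref{st}) gives $w\ge n(n-1)f>0$. For $\mu=1$ and $j=1$, we have $\psi\sim\lambda\ln(1/\lambda)$ as $\lambda\to0$, so that $Fh=1/n+[1+o(1)]\lambda\ln^2\lambda$. This exceeds its limit at $\lambda=0$, which is impossible if $w\ge0$ everywhere.

Now let $c>0$, and define
\[
\mathcal E[\chi](\lambda)=\exp\left\{\frac1\pi\int_0^\infty\left(\frac1{t+\lambda}-\frac1{t+1}\right)\chi(t)\,dt\right\}.
\]
We use two consequences of the Nevanlinna representation of the logarithm of a Pick function \cite{ssv}. First, suppose that a Pick function $g$ is analytic across the positive axis, negative on $(0,\lambda_0)$ and positive on $(\lambda_0,\infty)$, where $\lambda_0\ge0$. Then $g$ is a positive multiple of $(\lambda-\lambda_0)\,\mathcal E[\pi-\arg g]$, with $\arg g$ taken on the upper bank. Second, $\mathcal E[\chi]$ has the form (\ref{st}) whenever $0\le\chi\le\pi$.

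Integrating Eq.~(\ref{gr}) shows that $F$ is a positive multiple of $\mathcal E[n\vartheta]$. For $j=n$ we apply the first fact to $\psi$ and to $\psi-c$. For $j=1$ we apply it to $h$, which is a Pick function with $h(+\infty)>0$. In both cases
\begin{equation}\label{chi}
\hat w=C\,(\lambda-\lambda_0)\,\mathcal E[\chi],\qquad
\chi=\begin{cases}n\vartheta+2\pi-\arg\psi-\arg(\psi-c),&j=n,\\ n\vartheta+\pi-\arg h,&j=1,\end{cases}
\end{equation}
with $C>0$, $\lambda_0\ge0$, $\chi>0$, and $\chi\sim2n\sqrt t$ at large $t$. We will show below that
\begin{equation}\label{cross}
\dot\chi>0\quad\text{whenever }\chi\text{ is a multiple of }\pi .
\end{equation}

Assume Eq.~(\ref{cross}), and let $t_k=\inf\{t:\chi(t)>k\pi\}$ for $k\ge1$. Then $\chi=\pi\sum_k\mathbf 1_{t>t_k}+\chi_0$ with $0\le\chi_0\le\pi$, and $t_k$ grows as $k^2$. Hence
\[
\mathcal E[\chi]=\hat p\;\mathcal E[\chi_0],\qquad\hat p(\lambda)=\prod_{k\ge1}\frac{1+t_k}{\lambda+t_k}.
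\]
Here $\hat p$ is the Laplace transform of a function $p$ such that $e^{-s}p(s)$ is the density of a sum of independent exponential variables with rates $1+t_k$. So $p$ is smooth, vanishes for $s\le0$, and is positive and log-concave for $s>0$. Writing $\mathcal E[\chi_0]$ in the form (\ref{st}) and inverting Eq.~(\ref{chi}), we get
\[
\frac{w(s)}{Cp(s)}=\sigma_0\left[\frac{p'(s)}{p(s)}-\lambda_0\right]
+\int\sigma(dt)\left[1-(\lambda_0+t)\int_0^\infty e^{-ty}\,\frac{p(s-y)}{p(s)}\,dy\right].
\]
The last bracket is $O(1/t)$ at large $t$, so the integral converges. By log-concavity, both brackets are nonincreasing in $s$. Thus $w>0$ on an initial interval and nowhere else, as required.

It remains to prove Eq.~(\ref{cross}). For real $c$, Eq.~(\ref{flow}) gives
\[
t\frac d{dt}\arg(\psi-c)=v\left[1-\frac{c^2+\mu c+t}{|\psi-c|^2}\right],
\]
which is less than $v$ for $c\ge0$. For $j=n$ it follows that $\dot\chi>(n-2)v\ge0$ everywhere. This completes (M1).

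For $j=1$, put $W_k=\mathrm{Im}[(-\psi)^kF]$ on the upper bank, and
\[
W=W_2+cW_1-\frac tnW_0=-t\,|Fh|\sin\chi .
\]
Fix a point where $\chi$ is a multiple of $\pi$. Since $\mathrm{Im}\,h=(2u+c)v/t>0$, we have there
\[
W_0=|F|\cos\chi\,\sin(\arg h)\ne0,\qquad\frac{\dot W}{W_0}=-\frac{t\,|h|\,\dot\chi}{\sin(\arg h)} .
\]
So we must show that $\dot W/W_0<0$.

Let $E_k=W_k/W_0$, $x=E_1=u+v\cot n\vartheta$ and $\rho=v/|\sin n\vartheta|$. The relation $\psi^2+2u\psi+|\psi|^2=0$ gives $E_{k+2}=2uE_{k+1}-|\psi|^2E_k$, and hence
\begin{equation}\label{newton}
x^2-E_2=\rho^2,\qquad E_2^2-xE_3=|\psi|^2\rho^2\ge0 .
\end{equation}
The condition $W=0$ becomes $(2u+c)x=|\psi|^2+t/n$, so $x>0$. Put $y=t/(nx)$ and $X=x+c$. From $W=0$ and Eq.~(\ref{newton}) we obtain
\[
E_2=x(y-c),\qquad E_3\le x(y-c)^2,\qquad xX=\rho^2+t/n,\qquad0<y\le X .
\]
Equation (\ref{flow}) gives $\dot W_k=(n-k)W_{k+1}+k\mu W_k-ktW_{k-1}$. Therefore
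\[
\frac{\dot W}{W_0}=(n-2)E_3+[2\mu+(n-1)c]E_2+(\mu c-3t)x-ct-\frac tn .
\]
Inserting the relations above, we find
\[
\frac{\dot W}{xy\,W_0}\le(n-2)y-\frac{c(c+\mu)}y-(2n-3)c-3nx+2\mu-1 .
\]
The right-hand side increases with $y$, and at $y=X$ it equals
\[
-1-\left(1+\frac xX\right)(nX+x-\mu).
\]
Since $X\ge x$, we have $nX+x\ge(n+1)(X+x)/2\ge(n+1)\sqrt{xX}$. It is therefore enough to show that
\begin{equation}\label{last}
(n+1)^2\left(\rho^2+t/n\right)\ge\mu^2 .
\end{equation}
This is immediate for $t\ge n\mu^2/(n+1)^2$.

For smaller $t$, which implies $t<\mu^2/4$, consider
\[
\ell=u+v\cot\vartheta=t\frac d{dt}\ln\left[t^{\mu/2}J_\mu(2\sqrt t)\right]=\mu-\sum_{k\ge1}\frac{4t}{j_{\mu,k}^2-4t}.
\]
The positive zeros $j_{\mu,k}$ of $J_\mu$ all exceed $\mu$ \cite{watson}. So on $(0,\mu^2/4)$ the function $\ell$ decreases from $\ell(0)=\mu$. Bessel's equation gives $\dot\ell=-(\ell^2-\mu\ell+t)$, so this quadratic stays positive. By continuity, $\ell$ stays above its larger root $\ell_0$.

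Write $\sqrt t=z\ell_0$. Then $z<1$ and $\mu=(1+z^2)\ell_0$, and the restriction on $t$ means $z^2<1/n$. Using $|\sin n\vartheta|\le n|\sin\vartheta|$ and $u\le|\psi|<\sqrt t$, we get
\[
n\rho\ge\frac v{|\sin\vartheta|}\ge\ell-u>(1-z)\,\ell_0 .
\]
Equation (\ref{last}) thus follows from
\[
(n+1)^2\left[(1-z)^2+nz^2\right]\ge n^2(1+z^2)^2 .
\]
Because $z^4\le z^2/n$, the difference of the two sides is at least
\[
2n+1-2(n+1)^2z+(n^3+n^2+2n+1)z^2 .
\]
The discriminant of this quadratic is $-4n^2(n^2-n-1)$, which is negative for $n\ge2$. This proves Eq.~(\ref{cross}) for $j=1$, and with it (M2).

\end{document}
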